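\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gd}{\mathfrak d}
\newcommand{\be}{\mathbf e}
\newcommand{\bH}{\mathbf H}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vk}{\varkappa}
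\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Global inverse problem for the Boussinesq divisor]
{Global inverse problem for the divisor\\ of the good Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the third-order periodic operator associated with the good
Boussinesq equation. Its divisor is formed by the eigenvalues of the
three-point Dirichlet problem and the Floquet multipliers of the
eigenfunctions. Badanin and Korotyaev solved the inverse three-point problem
for small coefficients. We treat real and complex coefficients of any size,
and we allow multiple eigenvalues. We prove that the mapping from the
coefficients to the divisor is an analytic isomorphism of the whole space of
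coefficients onto an open set. A divisor lies in this set if and only if an
explicit determinant has no zeros on the period, and explicit formulas then
give the coefficients. The set is dense in the complex case. It is not dense
in the real case, even among the divisors with ordered eigenvalues and
alternating multipliers.
\end{abstract}

\maketitle

\begin{quotation}
\begin{center}{\bf Table of Contents}\end{center}
\vskip 6pt
{\footnotesize
1. Introduction and main results \hfill\pageref{Sec1}

2. The monodromy matrix and the divisor \hfill\pageref{Sec2}

3. Asymptotics of the divisor \hfill\pageref{Sec3}

4. Changing finitely many points of the divisor \hfill\pageref{Sec4}

5. The determinant $\Theta$ \hfill\pageref{Sec5}

6. Proofs of the main theorems \hfill\pageref{Sec6}

}
\end{quotation}

\section{Introduction and main results}\label{Sec1}

\subsection{Introduction}
We study the inverse problem for the operator
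\begin{equation}\label{L}
\cL y=(y''+py)'+py'+qy,\qquad y(0)=y(1)=y(2)=0,
\end{equation}
with 1-periodic coefficients. Put $\Z_0=\Z\setminus\{0\}$, and let $\ell^2_s$ be
the space of sequences $(a_n)_{n\in\Z_0}$ with $\sum|n|^{2s}|a_n|^2<\infty$.
Let $\cH_s$ be the space of complex 1-periodic distributions
$f=\sum_{n\in\Z_0}\wh f(n)e^{2\pi inx}$ with $\wh f\in\ell^2_s$. Throughout the paper
$$
u=(p,q)\in\gH_s=\cH_s\oplus\cH_{s-1},\qquad 0\le s<\tfrac32 .
$$

The differential expression in \eqref{L} comes from the Lax pair of the
{\it good Boussinesq equation} $p_{tt}=-\frac13(p_{xxxx}+4(p^2)_{xx})$.
Every eigenvalue $\mu$ of $\cL$ has an eigenfunction with $y(x+1)=\tau y(x)$,
see \cite{McK81}, \cite{P14}. The pairs $(\mu,\tau)$ form the pole divisor of the
Baker--Akhiezer function. McKean \cite{McK81} showed that the divisor determines
small smooth coefficients within a fixed spectral class. The finite-gap
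case is treated in \cite{DGU99}, and asymptotics of the spectral data are
found in \cite{BK21}, \cite{BK25}. The closest result to ours is due to Badanin and
Korotyaev \cite[Th.~1.3]{BK26}:

\smallskip\noindent
{\it A mapping $h$, formed by the eigenvalues of $\cL$ and certain norming
constants, is an analytic bijection of a sufficiently small ball in $\gH_1$ onto
its image.}
\smallskip

\noindent
They conjecture that similar results hold near all coefficients with simple
eigenvalues, and they leave the case of multiple eigenvalues open.

Bondarenko \cite{Bo26} recently obtained global results for other data. She takes
$p$ real and $q$ imaginary, and adds to the spectrum of $\cL$ the spectrum of
the problem $y(0)=y'(0)=y(1)=0$. She proves uniqueness under a separation condition
on the second spectrum, and gives sufficient conditions for existence. For the
two-point theory behind these results see \cite{Bo23}.

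In the present paper we prove global uniqueness, analytic stability, and a necessary
and sufficient condition for solvability of the inverse problem for the divisor.
Nothing is assumed about the size of the coefficients or the multiplicities.

Several ideas are taken from earlier work. The plan of first solving the problem for a
small tail of the data, and then changing finitely many data, is that of P\"oschel and
Trubowitz \cite{PT87}. The algebra in Section~\ref{Sec4} is the binary Darboux
transformation in the form of Sakhnovich \cite{S09}. The point there is to find
adjoint solutions which preserve both the periodicity and the rest of the divisor.
For finite-dimensional systems, the poles of the Baker--Akhiezer function are
Sklyanin's separated variables \cite{Sk95}, and they were regarded as a point of a
Hilbert scheme in \cite{H96}, \cite{GNR01}. Non-special divisors of infinite degree
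were used by Klein \cite{Kl18} for the sinh-Gordon equation.

\subsection{The divisor}
Let $\sigma\in\cH_s$ be the antiderivative of $q$, and let $v_\pm=p\pm\sigma$.
As in \cite{MS19}, the equation
\begin{equation}\label{eq}
(y''+py)'+py'+qy=(y''+v_+y)'+v_-y'=\la y
\end{equation}
is understood as the following system for $Y=(y,y',y''+v_+y)^\top$:
\begin{equation}\label{sys}
Y'=(A+\la J)Y,\qquad
A=\begin{pmatrix}0&1&0\\-v_+&0&1\\0&-v_-&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.
\end{equation}
Adding a constant to $\sigma$ does not change the solutions $y$.
Let $\Phi(x,\la)$ be the fundamental matrix with $\Phi(0,\la)=1$, and let
$(y_1,y_2,y_3)$ be its first row. The monodromy matrix $M=\Phi(1,\la)$ is entire
in $(\la,u)$, and $\det M=1$. By periodicity, the points $0,1,2$ in \eqref{L} may be
replaced by $-1,0,1$. Hence the eigenvalues are the zeros of
\begin{equation}\label{B}
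\Delta=\det B,\qquad
B(\la)=\begin{pmatrix}y_2(1,\la)&y_2(-1,\la)\\y_3(1,\la)&y_3(-1,\la)\end{pmatrix}.
\end{equation}
The multiplicity of an eigenvalue is the order of the zero. Introduce the row
$$
g(\la,\tau)=(g_1,g_2,g_3)=\be\adj(M(\la)-\tau),\qquad \be=(1,0,0),
$$
where $\adj$ denotes the adjugate matrix. Up to sign, the $g_j$ are the minors of the last
two columns of $M-\tau$. Thus $g(\la,\tau)=0$ if and only if \eqref{eq} has a
nonzero solution with $y(0)=0$ and $y(x+1)=\tau y(x)$.

A {\it divisor} is a closed discrete set of points in $\C\times\C^*$,
$\C^*=\C\setminus\{0\}$, together with a proper ideal of finite codimension in the ring of
analytic germs at each point. The codimension is the {\it degree} of the point. A point
of degree one is {\it simple}, and a divisor is simple if all its points are.
A function {\it vanishes on} a divisor if its germs belong to these ideals.
If a divisor $Z$ has finite total degree, then $\cO_Z$ denotes the direct sum of
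the quotient rings.

{\it The divisor $\cD(u)$ of the operator $\cL$ is given by the ideal $(g_1,g_2,g_3)$.}
Its degree over $\mu\in\C$ is the multiplicity of $\mu$, see Lemma~\ref{Lideal}.
So if all the eigenvalues $\mu_n$ are simple, then $\cD(u)$ is just the set of pairs
$(\mu_n,\tau_n)$, where $\tau_n$ is the multiplier of the eigenfunction $\psi_n$.
Since $\psi_n'(1)=\tau_n\psi_n'(0)$, the numbers $\log|\tau_n|$ are the analogues of the
norming constants in \cite{PT87}.

The unperturbed divisor $\gd^o=\cD(0)$ consists of the points
$P_n^o=(\mu_n^o,\tau_n^o)$, $n\in\Z_0$, where
$$
\mu_n^o=(z_n^o)^3,\qquad z_n^o=2\nu n,\qquad \tau_n^o=(-1)^ne^{-\nu n},\qquad
\nu=\frac{\pi}{\sqrt3}.
$$
Introduce the domains
$$
\cQ_n=\big\{\big((z_n^o+d)^3,\tau_n^oe^{\vk}\big):|d|<1,\ |\vk|<1\big\},\qquad
U_N=\big\{|\la|<(2N+1)^3\nu^3\big\}\times\C^* .
$$
The divisors of degree $2N$ in $U_N$ form a connected complex manifold, the Hilbert
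scheme $\Hilb^{2N}(U_N)$. Let $\cX^N$, $N\ge0$, be the set of divisors which consist of a
{\it head} $Z\in\Hilb^{2N}(U_N)$ and a {\it tail} of simple points $P_n\in\cQ_n$, $|n|>N$,
whose coordinates $(d_n,\vk_n)$ satisfy
\begin{equation}\label{tail}
\sum_{|n|>N}|n|^{2s+2}\big(|d_n|^2+|\vk_n|^2\big)<\infty .
\end{equation}
Thus $\cX^N$ is the product of $\Hilb^{2N}(U_N)$ and an open set in a Hilbert space, and it
is open in $\cX^{N+1}$. The space of spectral data is the complex Hilbert manifold
$\cX_s=\bigcup_N\cX^N$. A divisor is {\it real} if it is invariant under complex conjugation.

\subsection{The determinant}
Let $z^3=\la$, $\om=e^{2\pi i/3}$ and $\zeta_k=\om^kz$, $k=0,1,2$. Introduce the
elementary functions
\begin{equation}\label{eta}
\eta(x;\la,\tau)=\sum_{k=0}^2\frac{e^{\zeta_k(1-x)}}{3\zeta_k^2}\prod_{l\ne k}(e^{\zeta_l}-\tau),
\qquad \psi_m^o(x)=e^{-\nu mx}\frac{\sin\pi mx}{\pi m},
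\end{equation}
\begin{equation}\label{Fo}
F_m^o(x;\la,\tau)=\frac{\eta''\psi_m^o-\eta'(\psi_m^o)'+\eta(\psi_m^o)''}{\mu_m^o-\la},
\qquad \gamma_m^o=\frac{1-(\tau_m^o)^3}{3\mu_m^o},\qquad m\in\Z_0.
\end{equation}
The functions $\eta$ and $F_m^o$ are entire in $(x,\la,\tau)$. Let $\gd\in\cX^N$ have the head $Z$.
Choose a basis $\ell_n$, $0<|n|\le N$, of linear functionals on $\cO_Z$, and put
$\ell_n(f)=f(P_n)$ for $|n|>N$. If $\gd$ is simple, one may take the values at its points
for all $n$. For $L\ge N$ define the $2L\times2L$ matrices
$$
\Gamma_L(x)=\big(\ell_n(F_m^o)\big),\qquad
K_L(x)=\big(\ell_n\big(\eta(\psi_m^o)'-\eta'\psi_m^o\big)\big),\qquad 0<|n|,|m|\le L,
$$
and the determinant
\begin{equation}\label{Theta}
\Theta(x,\gd)=\lim_{L\to\infty}\frac{\det\Gamma_L(x)}{\prod_{0<|m|\le L}\gamma_m^o},\qquad x\in[0,1].
\end{equation}
The limit exists by Lemma~\ref{LTheta}. Another choice of $N$ or of the basis multiplies
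$\Theta$ by a nonzero factor independent of $x$.

\subsection{Inverse results}
The main result of the paper is the following.

\begin{theorem}\label{T1}
Let $0\le s<\frac32$. Then

i) The mapping $\cD$ is an analytic isomorphism of the whole space $\gH_s$ onto an open set
$\cW\subset\cX_s$. In particular, the divisor determines the coefficients uniquely.
The coefficients are real if and only if the divisor is real.

ii) A divisor $\gd\in\cX_s$ belongs to $\cW$ if and only if $\Theta(x,\gd)\ne0$ for all $x\in[0,1]$.

iii) If $\gd=\cD(u)$, then
\begin{equation}\label{rec}
p=\frac32\,\frac{d^2}{dx^2}\log\Theta(x,\gd),\qquad
q=\frac32\lim_{L\to\infty}\frac{d}{dx}\Tr\big(\Gamma_L^{-1}K_L\big),
\end{equation}
where the limit is taken in $\cH_{s-1}$.
\end{theorem}

\begin{corollary}\label{C1}
Let $u_0\in\gH_s$, and let all the eigenvalues of $\cL(u_0)$ be simple. Then no other $u\in\gH_s$ has the
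same eigenvalues, with their multiplicities, and the same multipliers. The mapping
$$
u\mapsto\Big(\mu_n(u)-\mu_n(u_0),\ n^2\log\frac{\tau_n(u)}{\tau_n(u_0)}\Big)_{n\in\Z_0}
$$
is an analytic isomorphism of a neighborhood of $u_0$ onto a neighborhood of zero in
$\ell^2_{s-1}\oplus\ell^2_{s-1}$. Here $P_n=(\mu_n,\tau_n)$, and the points of the head are numbered in any order.
\end{corollary}

For the Schr\"odinger operator, all real data with ordered eigenvalues, alternating
multipliers and the right asymptotics are attained \cite{PT87}. One might hope for
the same here. The next theorem shows that this is false.

\begin{theorem}\label{T2}
i) The set $\cW$ is dense in $\cX_s$.

ii) There is a nonempty open subset of the set of real divisors in $\cX_s$ which does not meet $\cW$,
although its elements are simple and satisfy
$$
\dots<\mu_{-2}<\mu_{-1}<\mu_1<\mu_2<\cdots,\qquad (-1)^n\tau_n>0,\quad n\in\Z_0 .
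$$
\end{theorem}

The mapping $h=(h_{cn},h_{sn})_{n\in\Z_0}$ of \cite{BK26} differs from $\cD$. It combines the
eigenvalues of $\cL$ with norming constants of the transposed operator. Put
$u^-(x)=u(1-x)$ and $u_*=(p,-q)$. For small $u$ and $n\ge1$ it is given, in our notation, by
\begin{equation}\label{h}
\begin{gathered}
h_{cn}(u)=\mu_n(u)-\mu_n^o,\qquad
h_{sn}(u)=-8\pi^2n^2\log\Big((-1)^n\tau_n(u^-)\,\tau_*^{1/2}\big(\mu_n(u^-),u\big)\Big),\\
h_{c,-n}(u)=-h_{cn}(u_*^-),\qquad h_{s,-n}(u)=-h_{sn}(u_*^-).
\end{gathered}
\end{equation}
Here $\tau_*(z^3,u)$ is the eigenvalue of $M$ close to $e^z$ for $z$ near $z_n^o$. For this mapping we prove
the following.

\begin{theorem}\label{T3}
Let $G\subset\gH_s$ be any domain containing $0$ to which all the components of $h$ extend
analytically. Then $h:G\to\ell^2_{s-1}\oplus\ell^2_{s-1}$ is analytic. It is a local analytic
isomorphism at each point outside a nowhere dense analytic subset of $G$, and this subset does
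not contain $0$.
\end{theorem}

\noindent{\bf Remark.}
1) Theorem~\ref{T3} with $s=1$, at the point $u=0$, gives \cite[Th.~1.3]{BK26}.

\noindent 2) Corollary~\ref{C1} proves the conjecture of \cite{BK26} for the norming constants $\log\tau_n$,
and Theorem~\ref{T1} covers multiple eigenvalues. For the particular mapping $h$ we prove the
conjecture only at generic points, and we do not claim that $h$ is globally injective.

\noindent 3) The first formula in \eqref{rec} has the form of the Its--Matveev formula \cite{IM75},
with $\Theta$ in place of the theta function. It requires no knowledge of the spectral curve.

\noindent 4) As in \cite{BK26}, the coefficients have zero mean. We do not claim that the range of $s$ is optimal.

\medskip
In Section~\ref{Sec2} we locate the divisor and show that it is non-special.
Section~\ref{Sec3} contains its asymptotics and the solution of the inverse problem near zero.
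In Section~\ref{Sec4} we replace the head of a divisor by a prescribed one.
Section~\ref{Sec5} is devoted to $\Theta$. The theorems are proved in Section~\ref{Sec6}.

\section{The monodromy matrix and the divisor}\label{Sec2}

\subsection{Divisors of finite degree}
We use the following facts about $\Hilb^{m}(U)$, where $U$ is a domain in $\C^2$; see \cite{F68}
and \cite[Ch.~1]{N99}.

(H1) It is a complex manifold of dimension $2m$. The simple divisors form a dense open subset, on which
the coordinates of the points are local coordinates. In particular, it is connected. Near a union of two
divisors without common points, it is the product of the two corresponding Hilbert schemes.

(H2) Locally in $Z$, the classes of $m$ fixed monomials form a basis of $\cO_Z$. In this basis the class of $1$
and the matrices of multiplication by $\la$ and $\tau$ are analytic in $Z$. Conversely, an analytic family
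of pairs of commuting $m\times m$ matrices with a cyclic vector, and with joint spectrum in $U$, defines an
analytic mapping into $\Hilb^m(U)$.

When $Z$ varies, we take for $\ell_n$ the coordinates in such a basis. By Cauchy's formula, if $f$ is entire,
then $\ell_n(f)$ is analytic in $Z$. It is bounded, locally uniformly in $Z$, by a constant times the maximum of
$|f|$ on a fixed bidisc.

We also use the fact that a locally bounded mapping into $\ell^2_s$ with analytic components is
analytic \cite[App.~A]{PT87}.

\subsection{Estimates of the fundamental solutions}
In this section and the next one, $u$ ranges over an arbitrary ball in $\gH_s$ centered at zero, and the constants
depend on its radius. The superscript $o$ refers to $u=0$.

Let $z$ be any cube root of $\la$, $|z|\ge1$. Let $V$ be the matrix with the columns $(1,\zeta_k,\zeta_k^2)^\top$,
$k=0,1,2$. The rows of $V^{-1}$ are $(\zeta_k^2,\zeta_k,1)/(3\zeta_k^2)$. The substitution $Y=Vf$ turns \eqref{sys} into
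\begin{equation}\label{f}
f'=(z\Omega+z^{-1}R)f,\qquad \Omega=\diag(1,\om,\om^2),\qquad
R_{kl}=-\frac{\om^k}{3}(\om^kv_++\om^lv_-),
\end{equation}
and $y=f_0+f_1+f_2$. Note that $R$ has zero mean and does not depend on $z$. Put
$$
E_\pm(\la)=\max_k|e^{\pm\zeta_k}|,\qquad \varrho(\la)=\min\big\{1,\min_k\dist(\zeta_k,2\nu\Z)\big\}.
$$

\begin{lemma}\label{Lest}
For $|z|\ge1$ and $j=1,2,3$ we have
\begin{equation}\label{esty}
|y_j(\pm1,\la)|\le C|z|^{1-j}E_\pm,\qquad |y_j(\pm1,\la)-y_j^o(\pm1,\la)|\le C|z|^{-j}E_\pm,
\end{equation}
\begin{equation}\label{estD}
|\Delta-\Delta^o|\le C|z|^{-4}E_+E_-,\qquad |\Delta^o|\ge c\varrho\,|z|^{-3}E_+E_-,\qquad c>0.
\end{equation}
The zeros of $\Delta^o$ are the numbers $\mu_n^o$, $n\in\Z_0$, and they are simple.
\end{lemma}

\begin{proof}
Duhamel's formula for \eqref{f} and Gronwall's inequality give
\begin{equation}\label{estM}
|V^{-1}M^{\pm1}V-e^{\pm z\Omega}|\le C|z|^{-1}E_\pm .
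\end{equation}
Since $\be V=(1,1,1)$ and $y_j^o=\frac13\sum_k\zeta_k^{1-j}e^{\zeta_kx}$, this yields \eqref{esty} and the first estimate
in \eqref{estD}. The function $\Delta$ is the determinant with the rows $\be,\be M,\be M^{-1}$. By the Cayley--Hamilton
theorem, $M^{-1}$ may be replaced here by $M^2$. Vandermonde's formula then gives
$$
\Delta^o=\prod_{k<l}\frac{e^{\zeta_l}-e^{\zeta_k}}{\zeta_l-\zeta_k}.
$$
If $k,l,m$ are distinct, then $\zeta_l-\zeta_k=\pm i\sqrt3\,\zeta_m$. This gives the zeros, and also
$$
|e^{\zeta_l}-e^{\zeta_k}|\ge c\min\{1,\dist(\zeta_m,2\nu\Z)\}\max\{|e^{\zeta_k}|,|e^{\zeta_l}|\}.
$$
At most one of the three distances is small. The product of the three maxima is $E_+E_-$, because $\sum\zeta_k=0$.
\end{proof}

\subsection{The ideal of the divisor}
The Cayley--Hamilton theorem gives $\adj(M-\tau)=M^{-1}+\tau(M-\Tr M)+\tau^2$. Hence $g_1$ is a monic quadratic
polynomial in $\tau$, and
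\begin{equation}\label{g}
g_j=\tau y_j(1,\la)+y_j(-1,\la),\qquad j=2,3.
\end{equation}

\begin{lemma}\label{Lideal}
Let $\Delta\ne0$ on the boundary of a disc in the $\la$-plane. Let $Z$ be the part of $\cD(u)$ over this disc, and
let $\cR$ be the algebra of functions analytic in the disc and continuous in its closure. Then

i) The mapping $(f_+,f_-)\mapsto\tau f_++f_-$ induces an isomorphism of $\cR^2/\cR^2B$ onto $\cO_Z$.
The degree of $Z$ is the number of zeros of $\Delta$ in the disc.

ii) The divisor $Z$ depends analytically on $u$.
\end{lemma}

\begin{proof}
i) Let $I$ be the ideal $(g_1,g_2,g_3)$ in $\cR[\tau]$. The last two components of the identity
$g(M-\tau)=\det(M-\tau)\be$ read $\tau g_j=\sum_kg_kM_{kj}$, $j=2,3$. Therefore
$I=\cR[\tau]g_1+\cR g_2+\cR g_3$. Division by $g_1$ and \eqref{g} give $\cR[\tau]/I\cong\cR^2/\cR^2B$.
By the local Smith form of $B$, the dimension of this space is the number of zeros of $\det B$.
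A finite-dimensional commutative algebra is the sum of its local algebras, so $\cR[\tau]/I=\cO_Z$.
No point of $Z$ has $\tau=0$, since $\det M=1$.

ii) The operator $r\mapsto rB$ on $\cR^2$ is injective, has finite codimension and is analytic in $u$.
A fixed complement to its range remains a complement for nearby $u$, and the projection onto it is analytic in $u$.
If $g_1=\tau^2+a_1\tau+a_0$, then $\tau$ acts by $(f_+,f_-)\mapsto(f_--a_1f_+,-a_0f_+)$. So the class of $1$ and the
matrices of multiplication by $\la$ and $\tau$ are analytic in $u$, and (H2) applies.
\end{proof}

\begin{lemma}\label{Lcount}
There is $N_0$ such that the following holds for $N\ge N_0$. The divisor $\cD(u)$ has degree $2N$ in $U_N$, and the rest
of it consists of one simple point $P_n=(\mu_n,\tau_n)\in\cQ_n$ for each $|n|>N$. The coordinates of $P_n$ are
analytic in $u$, and
\begin{equation}\label{rough}
|d_n|+|\vk_n|\le C/|n|,\qquad y_3(1,\mu_n)\ne0 .
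\end{equation}
\end{lemma}

\begin{proof}
On the circles $|z|=(2N+1)\nu$ and $|z-z_n^o|=1$ we have $\varrho=1$. Rouch\'e's theorem, \eqref{estD} and
Lemma~\ref{Lideal} give the degrees, and \eqref{estD} gives $d_n=O(1/n)$. At $z=z_n^o$ we have
$$
3z^2y_3^o(\pm1,z^3)=e^{\pm z}-(\tau_n^o)^{\pm1},
$$
and the modulus of this number is at least $cE_\pm$. So \eqref{esty} implies
$y_3(\pm1,\mu_n)=y_3^o(\pm1,\mu_n^o)(1+O(1/n))$. Now $g_3(P_n)=0$ gives
$\tau_n=-y_3(-1,\mu_n)/y_3(1,\mu_n)=\tau_n^o(1+O(1/n))$.
\end{proof}

\subsection{Special divisors}
Let $\cV$ be the space of functions $f=\tau f_+(\la)+f_-(\la)$, where $f_\pm$ are entire and
$$
f_\pm(\la)=o\big(|z|^{-2}E_\pm(\la)\big)\qquad\text{as }\la\to\infty .
$$
A divisor is called {\it special} if some nonzero $f\in\cV$ vanishes on it.

\begin{lemma}\label{Lns}
For every $u\in\gH_s$ the divisor $\cD(u)$ is non-special.
\end{lemma}

\begin{proof}
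Let $f\in\cV$ vanish on $\cD(u)$. By Lemma~\ref{Lideal}, the row
$$
(f_+,f_-)B^{-1}=\Delta^{-1}\big(f_+y_3(-1)-f_-y_3(1),\ f_-y_2(1)-f_+y_2(-1)\big)
$$
is entire. By \eqref{esty} and \eqref{estD} it is $o(1)$ on the circles $|z|=(2N+1)\nu$. Hence it is zero, and $f=0$.
\end{proof}

\section{Asymptotics of the divisor}\label{Sec3}

\subsection{Asymptotics of the points}
Fix $t$ with $s+1<t<\min\{s+2,\frac52\}$. Introduce the numbers
$$
W_n^\pm=\wh q(\pm n)-2\nu n\,\wh p(\pm n),\qquad n\in\Z_0.
$$

\begin{lemma}\label{Las}
For $|n|>N_0$ we have
\begin{equation}\label{as}
\vk_n-\om d_n=\frac{\om W_n^+}{(2\pi n)^2}+r_n^+,\qquad
\vk_n-\om^2d_n=\frac{\om^2W_n^-}{(2\pi n)^2}+r_n^-,
\end{equation}
where the sequences $r^\pm$ are bounded in $\ell^2_t$. For each fixed $n\in\Z_0$ and $u\to0$,
\eqref{as} holds with $r_n^\pm=O(\|u\|^2)$.
\end{lemma}

\begin{proof}
Put $z=z_n^o+d_n$ and $\kappa=\om z_n^o+\vk_n$, so that $e^\kappa=\tau_n$. Denote the left-hand sides in \eqref{as} by
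$\alpha_1,\alpha_2$. They are $O(1/n)$ by \eqref{rough}. The eigenfunction gives a solution $e^{\kappa x}\phi(x)$ of
\eqref{f}, where $\phi$ is periodic and
$$
\phi'+(\kappa-z\Omega)\phi=z^{-1}R\phi,\qquad (1,1,1)\phi(0)=0 .
$$
Let $e_0,e_1,e_2$ be the standard basis of $\C^3$, and put $j_1=0$, $j_2=-n$. The operator on the left multiplies
$e^{2\pi ijx}e_k$ by the number $\xi_k(j)$, where
$$
\xi_k(j)=2\pi i(j-j_k)+\alpha_k,\quad k=1,2,\qquad
\xi_0(j)=2\pi ij+\kappa-z,\quad |\operatorname{Re}\xi_0(j)|\ge|n| .
$$
There are two resonant modes, $\phi_k=e^{2\pi ij_kx}e_k$, $k=1,2$. Let $T$ be the operator which annihilates them and
divides the other modes by $\xi_k(j)$. It is a convolution with a kernel bounded uniformly in $n$. Indeed, for $k=1,2$
the kernel is, up to the factor $e^{2\pi ij_kx}$, the sawtooth function plus a uniformly bounded series. For $k=0$ it is
$e^{-\xi x}/(1-e^{-\xi})$ on $(0,1)$, where $\xi=\kappa-z$. Thus $TR$ is uniformly bounded on the space of continuous
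periodic functions, and
\begin{equation}\label{LS}
\phi=c_1\phi_1+c_2\phi_2+z^{-1}TR\phi,\qquad \alpha_mc_m=z^{-1}\langle R\phi,\phi_m\rangle,\quad m=1,2,
\end{equation}
with the scalar product of $L^2(0,1)$. For large $n$ the first equation and the condition at $x=0$ allow us to take
$c_1=1$, $c_2=-1+O(1/n)$. One iteration gives
\begin{equation}\label{it}
\alpha_mc_m=\sum_{l=1}^2c_l\Big(z^{-1}\langle R\phi_l,\phi_m\rangle
+z^{-2}\langle RTR\phi_l,\phi_m\rangle\Big)+O(n^{-3}).
\end{equation}
By \eqref{f} we have $\langle R\phi_m,\phi_m\rangle=0$ and
$$
\langle R\phi_2,\phi_1\rangle=\wh R_{12}(n)=-\frac{\om W_n^+}{3z_n^o},\qquad
\langle R\phi_1,\phi_2\rangle=\wh R_{21}(-n)=-\frac{\om^2W_n^-}{3z_n^o}.
$$
Since $3(z_n^o)^2=(2\pi n)^2$, these terms give the main terms in \eqref{as} with the error $O(n^{-2}b(n))$. Here
$b(j)=|\wh R(j)|+|\wh R(-j)|$, and $b$ is bounded in $\ell^2_s$. Furthermore,
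$$
\langle RTR\phi_l,\phi_m\rangle=\sum_{k,j}\frac{\wh R_{mk}(j_m-j)\wh R_{kl}(j-j_l)}{\xi_k(j)},
$$
where the resonant modes are omitted. The terms with $k=0$ contribute $O(1/n)$. For $k=1,2$ write $j=j_k+h$, $h\ne0$.
If $k=l=m$, the numerator is even in $h$, and pairing $h$ with $-h$ gives $O(\alpha_k)=O(1/n)$. In the other cases
the terms with $|h|\ge|n|/2$ contribute $O(1/n)$, and the remaining terms are bounded by a constant times
$$
\beta_n=\sum_{0<|h|<|n|/2}\frac{b(n+h)\big(b(h)+b(n+h)\big)}{|h|}.
$$
Put $b_s(j)=|j|^sb(j)$. Then $|n|^s\beta_n$ is bounded by a constant times the sum of two convolutions: of
$b_s\in\ell^2$ with $b(h)/|h|\in\ell^1$, and of $b_s^2\in\ell^1$ with $1/|h|\in\ell^2$. So $\beta$ is bounded in $\ell^2_s$.
We obtain
$$
|r_n^\pm|\le Cn^{-2}\big(b(n)+\beta_n\big)+C|n|^{-3},
$$
which is bounded in $\ell^2_t$.

If $n$ is fixed and $u\to0$, then $\alpha_1,\alpha_2=O(\|u\|)$ and \eqref{LS} remains valid. It gives
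$\phi=\phi_1-\phi_2+O(\|u\|)$, and the last statement follows.
\end{proof}

The next lemma is needed only for Theorem~\ref{T3}.

\begin{lemma}\label{Ltau}
Let $|z-z_n^o|<1$, where $n>0$ is large. Then $M(z^3)$ has a simple eigenvalue $\tau_*=e^{z+\alpha}$, analytic in $(z,u)$,
with $\alpha=O(n^{-3})$. For each fixed $n\ge1$ and $u\to0$, the same holds with $\alpha=O(\|u\|^2)$.
\end{lemma}

\begin{proof}
By \eqref{estM}, $e^{-z}V^{-1}MV=\diag(1,0,0)+O(1/n)$. This gives $\tau_*$ with $\alpha=O(1/n)$. Repeat the previous proof with
$\kappa=z+\alpha$. Now the only resonant mode is $e_0$, and the analogue of \eqref{it} is
$\alpha=z^{-2}\langle RTRe_0,e_0\rangle+O(n^{-3})$. The terms with $k=1,2$ have denominators of modulus at least $cn$, and the
terms with $k=0$ contribute $O(\alpha)$ by pairing. So $\alpha=O(n^{-3})$. For fixed $n$ the linear term in $u$ is
$z^{-1}\langle Re_0,e_0\rangle=0$.
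\end{proof}

\subsection{The inverse problem near zero}

\begin{proposition}\label{Ploc}
The mapping $\cD:\gH_s\to\cX_s$ is analytic, and it is a local analytic isomorphism at $u=0$.
\end{proposition}

\begin{proof}
The mapping $u\mapsto(W^+,W^-)$ is an isomorphism of $\gH_s$ onto $\ell^2_{s-1}\oplus\ell^2_{s-1}$, because
$W_n^+$ and $W_{-n}^-$ are equal to $\wh q(n)\mp2\nu n\wh p(n)$. By Lemmas~\ref{Lideal}, \ref{Lcount} and~\ref{Las}, every ball is
mapped into some $\cX^N$, the head is analytic, and the tail is bounded and has analytic components. Hence $\cD$ is analytic.
Near zero it takes values in $\cX^0$. By the last statement of Lemma~\ref{Las}, its differential at zero is given by the main
terms in \eqref{as}, so it is an isomorphism. It remains to apply the inverse function theorem.
\end{proof}

Fix $\varepsilon>0$ so small that the inverse mapping near $\gd^o$ is defined on the divisors in $\cX^0$ for which the sum
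\eqref{tail} is less than $\varepsilon^2$. By \eqref{rough} and continuity, we may also assume that $y_3(1,\mu_m)\ne0$, $m\in\Z_0$,
for the corresponding coefficients. We call these coefficients {\it small}.

Let $\cY^N\subset\cX^N$, $N\ge1$, be the set where the sum \eqref{tail} is less than $\varepsilon^2$. It is the product of
$\Hilb^{2N}(U_N)$ and a ball. The sets $\cY^N$ are open and connected, they increase with $N$, and they cover $\cX_s$.
For $\gd\in\cY^N$ let $u^\flat=(p^\flat,q^\flat)$ be the small coefficients whose divisor consists of the tail of $\gd$ and the points
$P_m^o$, $0<|m|\le N$. They depend analytically on $\gd$.

\section{Changing finitely many points of the divisor}\label{Sec4}

\subsection{Adjoint solutions}
Let $u$ be small, and let $P_m=(\mu_m,\tau_m)$, $m\in\Z_0$, be the points of $\cD(u)$. Let $\Psi_m$ be the solution of \eqref{sys} with
$\la=\mu_m$ and
$$
\Psi_m(0)=(0,1,\chi_m)^\top,\qquad \chi_m=-y_2(1,\mu_m)/y_3(1,\mu_m).
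$$
Then $\Psi_m(1)=\tau_m\Psi_m(0)$. Introduce the row $H$ and the functions $F_m$ by
$$
H(x;\la,\tau)=g(\la,\tau)M(\la)\Phi^{-1}(x,\la),\qquad
F_m(x;\la,\tau)=\frac{H(x;\la,\tau)\Psi_m(x)}{\mu_m-\la}.
$$

\begin{lemma}\label{LF}
The functions $H$ and $F_m$ are entire in $(\la,\tau)$ and satisfy
\begin{equation}\label{HF}
H'=-H(A+\la J),\qquad F_m'=HJ\Psi_m,
\end{equation}
\begin{equation}\label{qp}
H(0)=\tau H(1)+\det(M-\tau)\,\be,\qquad \tau_mF_m(0)=\tau F_m(1),
\end{equation}
\begin{equation}\label{F0}
F_m(0;\la,\tau)=\tau\,\frac{g_2+\chi_mg_3}{\mu_m-\la},\qquad \tau^{-1}F_m(0;\cdot)\in\cV,
\end{equation}
\begin{equation}\label{dual}
H(x;P_n)=0,\qquad F_m(x;P_n)=\gamma_m\delta_{nm},
\end{equation}
where $\gamma_m\ne0$ does not depend on $x$.
\end{lemma}

\begin{proof}
The first identity in \eqref{HF} is clear, and it gives $(H\Psi_m)'=(\mu_m-\la)HJ\Psi_m$. The first identity in \eqref{qp} is
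$g(M-\tau)=\det(M-\tau)\be$. Since $H(1)=g$ and $\be\Psi_m(0)=0$, we obtain the second identity in \eqref{qp} and the formula in \eqref{F0}.

The row $(1,\chi_m)$ annihilates $B(\mu_m)$. So the numerator in \eqref{F0} vanishes at $\la=\mu_m$ for all $\tau$, and $F_m$ is entire.
The estimates \eqref{esty} show that $\tau^{-1}F_m(0;\cdot)\in\cV$.

Since $g(P_n)=0$, we have $H(x;P_n)=0$. Hence $F_m(x;P_n)$ does not depend on $x$, and it vanishes for $n\ne m$. Finally,
$$
\gamma_m=-\tau_m(1,\chi_m)\dot B(\mu_m)(\tau_m,1)^\top,
$$
where the dot denotes the derivative in $\la$. Here $(1,\chi_m)$ and $(\tau_m,1)^\top$ are the null vectors of the rank one matrix $B(\mu_m)$.
So $\gamma_m$ is a nonzero multiple of $\dot\Delta(\mu_m)\ne0$.
\end{proof}

\subsection{The Darboux transformation}
Let $\gd\in\cY^N$ have the head $Z$. We apply Lemma~\ref{LF} to $u=u^\flat$. For $0<|n|,|m|\le N$, let $\Psi(x)$ be the matrix with the
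columns $\Psi_m$, let $\bH(x)$ be the matrix with the rows $\ell_n(H)$, and let
$$
\Gamma(x)=\big(\ell_n(F_m)\big),\qquad\theta_N(x,\gd)=\det\Gamma(x).
$$
Introduce the open set
$$
\cW^N=\{\gd\in\cY^N:\theta_N(x,\gd)\ne0\ \text{ for all }x\in[0,1]\}.
$$
On $\cW^N$ the $3\times3$ matrix $S=\Psi\Gamma^{-1}\bH$ is defined, and it does not depend on the basis $\ell_n$. Put
\begin{equation}\label{U}
\cU_N(\gd)=\Big(p^\flat+\frac32a',\ q^\flat+\frac32(b+c)'\Big),\qquad a=S_{13},\quad b=S_{23},\quad c=S_{12},
\end{equation}
$$
\cE(x,p)=\exp\Big(\frac23\int_0^x(x-x_1)p(x_1)\,dx_1\Big).
$$

\begin{proposition}\label{PD}
i) If $\gd\in\cY^N$ is non-special, then $\theta_N(0,\gd)\ne0$.

ii) The mapping $\cU_N:\cW^N\to\gH_s$ is analytic. Moreover, $\gd^o\in\cW^N$ and $\cU_N(\gd^o)=0$.

iii) If $\gd\in\cW^N$ and $\cU_N(\gd)=(p,q)$, then $\cD(p,q)=\gd$ and
\begin{equation}\label{theta}
\theta_N(x,\gd)=\theta_N(0,\gd)\,\cE(x,p-p^\flat).
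\end{equation}
\end{proposition}

\begin{proof}
i) Let $\Gamma(0)\xi=0$. Then $f=\tau^{-1}\sum_m\xi_mF_m(0;\cdot)\in\cV$ vanishes on $Z$. By \eqref{dual} it also vanishes on the tail.
Hence $f=0$, and \eqref{dual} gives $\xi=0$.

We prove ii) and iii) together. In Steps 1--3 we assume that $Z$ is simple, with the points $(\la_n,t_n)$, and that $\ell_n$ are the values at these
points. The symbols $A,v_\pm,\mu_m,\tau_m$ refer to $u^\flat$.

{\it Step 1. Differential equations.} Put $\mathbf m=\diag(\mu_m)$ and $\Lambda=\diag(\la_n)$. Lemma~\ref{LF} gives
$$
\Psi'=A\Psi+J\Psi\mathbf m,\quad \bH'=-\bH A-\Lambda\bH J,\quad \Gamma'=\bH J\Psi,\quad
\Gamma\mathbf m-\Lambda\Gamma=\bH\Psi .
$$
Let $X=\Psi\Gamma^{-1}$, so that $S=X\bH$. The last identity gives $\Psi\mathbf m\Gamma^{-1}=X\Lambda+SX$. Therefore
\begin{equation}\label{X}
X'=\wt AX+JX\Lambda,\qquad
\wt A=A+JS-SJ=\begin{pmatrix}-a&1&0\\-v_+-b&0&1\\S_{11}-S_{33}&c-v_-&a\end{pmatrix}.
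\end{equation}
Hence $S'=\wt AS-SA+JX\Lambda\bH-X\Lambda\bH J$. The last two terms affect only the third row and the first column. Thus
\begin{equation}\label{abc}
\begin{gathered}
a'=b-c-a^2,\\
b'=S_{33}-S_{22}-(v_++b)a,\qquad c'=S_{22}-S_{11}-(c-v_-)a .
\end{gathered}
\end{equation}
Let $(y,X_2,X_3)^\top$ be the $n$-th column of $X$. The first two rows of \eqref{X} give
$$
X_2=y'+ay,\qquad X_3=y''+ay'+(v_++b+a')y .
$$
Put $\rho=b+c-a^2/2$ and $Y_3=X_3-ay'+\rho y$. Then $Y_3=y''+(v_++b+a'+\rho)y$, and the third row of \eqref{X} gives
$$
Y_3'=\la_ny-(v_-+a'-a^2-c-\rho)y'
+\big(S_{11}-S_{33}+(c-v_-)a+(v_++b+a')a+\rho'\big)y .
$$
By \eqref{abc} the last bracket is zero, and
\begin{equation}\label{new}
Y_3=y''+\wt v_+y,\qquad Y_3'=\la_ny-\wt v_-y',\qquad
\wt v_\pm=v_\pm+\tfrac32\big(a'\pm(b+c)\big).
\end{equation}
This is Eq.~\eqref{eq} on $[0,1]$ with the coefficients \eqref{U} and $\la=\la_n$.

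The solution $y$ is not identically zero. Otherwise $\Psi\xi=0$, where $\xi$ is the $n$-th column of $\Gamma^{-1}$.
Then $\xi'=-\Gamma^{-1}\bH J\Psi\xi=0$, so $\xi$ is a nonzero constant. This is impossible, since solutions for distinct $\mu_m$ are
linearly independent.

{\it Step 2. Periodicity.} Put $\mathbf r=\diag(\tau_m)$ and $\mathbf t=\diag(t_n)$. By \eqref{qp},
$$
\Psi(1)=\Psi(0)\mathbf r,\qquad \Gamma(1)=\mathbf t^{-1}\Gamma(0)\mathbf r,\qquad X(1)=X(0)\mathbf t,
$$
and the last two columns of $\bH(1)$ and $\mathbf t^{-1}\bH(0)$ coincide. Hence each of $a,b,c$ takes equal values at $0$ and $1$.
The first row of $X(0)$ is zero, so $a(0)=0$ and $y(0)=0$. Moreover, the value of $(y,y',Y_3)$ at $x=1$ is $t_n$ times its value at $x=0$.

The entries of $\Phi^{\pm1}$, $\Psi$, $\bH$, $\Gamma$ and $S$ belong to the Sobolev space $H^1(0,1)$. If $s>1$, they belong to $H^2(0,1)$.
In both cases, a function in this space with equal values at the endpoints lies in the periodic space $H^s$, since $s<\frac32$.
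So $a'=b-c-a^2$ and $b+c$ lie in the periodic space $H^s$, and $\cU_N(\gd)\in\gH_s$. We have shown that each $(\la_n,t_n)$ is a point of
$\cD(\cU_N(\gd))$.

{\it Step 3. The tail.} Let $L>N$. Form the matrices $\Psi,\bH,\Gamma$ with $0<|n|,|m|\le L$, taking the tail points as the additional
points $(\la_n,t_n)$. By \eqref{dual} the new rows of $\bH$ are zero, and the new rows of $\Gamma$ are $\gamma_m\delta_{nm}$. So $\Gamma$ remains
invertible and $S$ does not change. Steps 1 and 2 now show that all the points of $\gd$ are points of $\cD(\cU_N(\gd))$. For large $L$, there are
$2L$ distinct points of $\gd$ in $U_L$, and $\cD(\cU_N(\gd))$ has degree $2L$ there by Lemma~\ref{Lcount}. Hence the two divisors are equal.

Finally, $\theta_N'/\theta_N=\Tr(\Gamma^{-1}\bH J\Psi)=a$ and $a(0)=0$. This gives \eqref{theta}.

{\it Step 4. Arbitrary heads.} By (H2), the matrices $\Psi,\bH,\Gamma$, and hence $S$, are analytic in $\gd\in\cW^N$ with values in the Sobolev
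space of Step~2. By (H1), the divisors with a simple head are dense. So the periodicity of $a,b,c$ and the identity $a'=b-c-a^2$ hold on all of $\cW^N$,
and $\cU_N$ is analytic with values in $\gH_s$. Since $\cD$ is continuous, iii) also extends to $\cW^N$. For $\gd=\gd^o$ we have $u^\flat=0$,
$\bH=0$ and $\Gamma=\diag(\gamma_m)$, which completes ii).
\end{proof}

\section{The determinant $\Theta$}\label{Sec5}

\subsection{The unperturbed case}
Let $u=0$. Then $\Phi=Ve^{z\Omega x}V^{-1}$, which gives $H=(\eta'',-\eta',\eta)$ with $\eta$ as in \eqref{eta}. Moreover,
$\Psi_m=(\psi_m^o,(\psi_m^o)',(\psi_m^o)'')^\top$ and $\chi_m=-z_m^o$. So the functions $F_m$ are the functions $F_m^o$ in \eqref{Fo}.

We compute $\gamma_m$. Differentiating $y=y_2^o-z_m^oy_3^o=\sum_k(\zeta_k-z_m^o)e^{\zeta_kx}/(3\zeta_k^2)$ in $\la$, we find
$$
9z^4\,\dot y(\pm1,z^3)=e^{\pm z}+(\pm3z-1)(\tau_m^o)^{\pm1}\qquad\text{at }z=z_m^o .
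$$
By \eqref{F0}, $F_m^o(0;\mu_m^o,\tau)=-\tau(\tau\dot y(1)+\dot y(-1))$. Using $e^{-z_m^o}=(\tau_m^o)^2$, we obtain
\begin{equation}\label{Fdiag}
F_m^o(0;\mu_m^o,r\tau_m^o)=\frac{r}{9z^4}\Big(3z+1-\epsilon-r\big(1+(3z-1)\epsilon\big)\Big),
\qquad z=z_m^o,\quad\epsilon=(\tau_m^o)^3,
\end{equation}
for all $r\in\C$. The value $r=1$ gives $\gamma_m=\gamma_m^o$.

\subsection{Convergence of the determinant}
For $x\in[0,1]$ introduce the weights $w_n$ and the functions $\varphi_m$ by
$$
w_n(x)=n^{-2}e^{\nu nx}\max\{1,e^{-3\nu n}\},\qquad
\varphi_m(x;\cdot)=\frac{w_m(x)}{\gamma_m^o}F_m^o(x;\cdot).
$$
Note that $|w_m/\gamma_m^o|\le C|m|e^{\nu mx}$.

\begin{lemma}\label{LTheta}
Let $x\in[0,1]$.

i) If $P\in\cQ_n$ has the coordinates $(d,\vk)$, then
\begin{equation}\label{estphi}
\Big|\frac{\varphi_m(x;P)}{w_n(x)}-\delta_{nm}\Big|\le C\,\frac{|d|+|\vk|}{1+|n-m|},\qquad n,m\in\Z_0,
\end{equation}
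with an absolute constant $C$. Moreover, $\varphi_m=O(1/m)$ uniformly on compact subsets of $\C^2$.

ii) The limit \eqref{Theta} exists and is analytic in $\gd$. It vanishes if and only if there is a nonzero $\xi\in\ell^2$ such that
$\varphi_\xi=\sum_m\xi_m\varphi_m(x;\cdot)$ vanishes on $\gd$.
\end{lemma}

\begin{proof}
i) On the closure of $\cQ_n$, the number $|e^{\zeta_0}|$ is comparable with $e^{2\nu n}$, and $|e^{\zeta_1}|,|e^{\zeta_2}|,|\tau|$ are comparable with
$e^{-\nu n}$. The terms $k=1,2$ in \eqref{eta} are therefore $O(w_n)$. The term $k=0$ is $O(n^{-2}e^{-2\nu nx})$, which is also $O(w_n)$. Thus
$$
|\eta^{(j)}|\le C|n|^jw_n,\qquad |(\psi_m^o)^{(j)}|\le C|m|^{j-1}e^{-\nu mx},\qquad j=0,1,2 .
$$
If $m\ne n$, or if $m=n$ and $|d|=1$, then $|\mu_m^o-\la|\ge c(n^2+m^2)(1+|n-m|)$. Using the maximum principle for $m=n$, we obtain
$|\varphi_m|\le Cw_n/(1+|n-m|)$ on $\cQ_n$. By \eqref{dual}, $\varphi_m(x;P_n^o)=w_n\delta_{nm}$. The Schwarz lemma gives \eqref{estphi}.

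On a compact set, $\eta$ and its derivatives are bounded, and $|\mu_m^o-\la|\ge c|m|^3$ for large $|m|$. This gives $\varphi_m=O(1/m)$.

ii) Consider the matrix $\mathbf G=(\ell_n(\varphi_m)/w_n)_{n,m\in\Z_0}$. By i), all the rows of $\mathbf G-1$ belong to $\ell^2$, and for $|n|>N$ their norms are
at most $C(|d_n|+|\vk_n|)$. This sequence is summable by \eqref{tail}. So $\mathbf G-1$ is a trace class operator on $\ell^2$, and its trace norm is locally
bounded in $\gd$.

The weights cancel in the finite sections of $\mathbf G$, so their determinants are the quotients in \eqref{Theta}. These are analytic in $\gd$ and locally
uniformly bounded, and they converge to the Fredholm determinant $\det\mathbf G$, see \cite[Ch.~3]{Si05}. By Vitali's theorem the limit is analytic. It vanishes if
and only if $\mathbf G\xi=0$ for some $\xi\ne0$. The series $\varphi_\xi$ converges locally uniformly, and $\mathbf G\xi=0$ means that it vanishes on $\gd$.
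\end{proof}

\subsection{The determinant at $x=0$}

\begin{lemma}\label{Lsp}
A divisor $\gd\in\cX_s$ is special if and only if $\Theta(0,\gd)=0$.
\end{lemma}

\begin{proof}
In this proof $x=0$. We first show that $\tau^{-1}\varphi_\xi\in\cV$ for $\xi\in\ell^1$. By \eqref{F0},
$\tau^{-1}\varphi_m=\tau f_{m,+}+f_{m,-}$, where
$$
f_{m,\pm}=\frac{w_m}{\gamma_m^o}\cdot\frac{y_2^o(\pm1,\la)-z_m^oy_3^o(\pm1,\la)}{\mu_m^o-\la}.
$$
Outside the projection of $\cQ_m$ to the $\la$-plane we have $|\mu_m^o-\la|\ge c(|z|+|m|)^2$. So \eqref{esty} gives
$$
|f_{m,\pm}|\le C\frac{|m|}{|z|+|m|}\,|z|^{-2}E_\pm,\qquad|z|\ge1 .
$$
Inside the projection the same bound follows from the maximum principle. Dominated convergence proves the claim.

Let $\Theta(0,\gd)=0$, and let $\xi$ be as in Lemma~\ref{LTheta}. Then \eqref{estphi} gives $|\xi_n|\le C(|d_n|+|\vk_n|)\|\xi\|$ for $|n|>N$, so $\xi\in\ell^1$.
The function $\tau^{-1}\varphi_\xi\in\cV$ vanishes on $\gd$. It is not zero, since $\varphi_\xi(P_m^o)=\xi_mw_m$. Thus $\gd$ is special.

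Conversely, let a nonzero $f\in\cV$ vanish on $\gd$. On $\cQ_n$, the numbers $E_+,E_-$ are comparable with $e^{2\nu n},e^{\nu n}$ if $n>0$, and with
$e^{-\nu n},e^{-2\nu n}$ if $n<0$. Hence $|\tau f|\le Cw_n$ on $\cQ_n$. Put $\xi_n=\tau_n^of(P_n^o)/w_n$. Since $f(P_n)=0$ for $|n|>N$, the Schwarz lemma gives
$|\xi_n|\le C(|d_n|+|\vk_n|)$ for these $n$, so $\xi\in\ell^1$. The function $f-\tau^{-1}\varphi_\xi\in\cV$ vanishes on $\gd^o$, and therefore it is zero by
Lemma~\ref{Lns}. So $\xi\ne0$ and $\varphi_\xi$ vanishes on $\gd$, that is, $\Theta(0,\gd)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{Sec6}

\subsection{The divisor mapping}

\begin{proof}[Proof of Theorem~\ref{T1}]
i) Let $u_1,u_2\in\gH_s$. The image under $\cD$ of the segments $[0,u_1]$ and $[0,u_2]$ is compact, so it lies in $\cY^N$ for all large $N$. Let $G$ be the connected
component of zero in the open set $\cD^{-1}(\cY^N)$. It contains $u_1$ and $u_2$.

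For $u$ near zero, Proposition~\ref{PD} shows that $\cU_N(\cD(u))$ is defined, is close to zero and has the same divisor as $u$. By Proposition~\ref{Ploc},
\begin{equation}\label{left}
\cU_N(\cD(u))=u .
\end{equation}
Then \eqref{theta} gives, for $u$ near zero and $x\in[0,1]$,
\begin{equation}\label{cont}
\frac{\theta_N(x,\cD(u))}{\theta_N(0,\cD(u))}=\cE(x,p-p^\flat).
\end{equation}
By Lemma~\ref{Lns} and Proposition~\ref{PD}~i), the denominator has no zeros in $G$. The quotient does not depend on the basis $\ell_n$. So both sides of \eqref{cont}
are analytic in $G$, and \eqref{cont} holds throughout $G$.

The right-hand side of \eqref{cont} never vanishes. Hence $\cD(G)\subset\cW^N$. Now both sides of \eqref{left} are analytic in $G$, so \eqref{left} holds throughout $G$
as well. In particular, $\cD(u_1)=\cD(u_2)$ implies $u_1=u_2$.

We have also shown that $\cD(u_1)\in\cW^N$ for all large $N$. Together with Proposition~\ref{PD}~iii), this gives $\cW:=\cD(\gH_s)=\bigcup_N\cW^N$. This set is open,
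and $\cD^{-1}=\cU_N$ is analytic on $\cW^N$. The statement about real coefficients follows from injectivity and the identity $\cD(\bar u)=\overline{\cD(u)}$.

iii) Let $\gd=\cD(u)$. Let $\gd_L$ be obtained from $\gd$ by replacing $P_n$ with $P_n^o$ for $|n|>L$. Then $\gd_L\to\gd$ in $\cX_s$. So $\gd_L\in\cW$ for large $L$, and
$u_L=\cD^{-1}(\gd_L)\to u$.

For the divisor $\gd_L$ and any $N\ge L$ we have $u^\flat=0$. By \eqref{dual}, $\theta_N(x,\gd_L)$ is a nonzero constant times $\det\Gamma_L(x)$. Since $\gd_L\in\cW^N$ for
large $N$, it follows that $\gd_L\in\cW^L$ and $u_L=\cU_L(\gd_L)$. In \eqref{U} we now have $b+c=\Tr(\Gamma_L^{-1}K_L)$, which gives the formula for $q$. Passing to the limit
in \eqref{theta}, we obtain
\begin{equation}\label{main}
\Theta(x,\cD(u))=\Theta(0,\cD(u))\,\cE(x,p).
\end{equation}
Here $\Theta(0,\cD(u))\ne0$ by Lemmas~\ref{Lns} and~\ref{Lsp}. This gives the formula for $p$.

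ii) Necessity follows from \eqref{main}. To prove sufficiency, note that \eqref{main} and \eqref{theta} give
\begin{equation}\label{cross}
\Theta(x,\gd)\,\theta_N(0,\gd)=\cE(x,p^\flat)\,\Theta(0,\gd)\,\theta_N(x,\gd)
\end{equation}
on the nonempty open set $\cW^N$. Locally both sides are analytic in $\gd\in\cY^N$, and a change of the basis $\ell_n$ multiplies them by the same nonzero factor.
Since $\cY^N$ is connected, \eqref{cross} holds on $\cY^N$.

Let $\Theta(x,\gd)\ne0$ for all $x\in[0,1]$, and choose $N$ with $\gd\in\cY^N$. By Lemma~\ref{Lsp}, $\gd$ is non-special, so $\theta_N(0,\gd)\ne0$ by Proposition~\ref{PD}~i).
Then \eqref{cross} gives $\theta_N(x,\gd)\ne0$ for all $x$. Thus $\gd\in\cW^N\subset\cW$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
A simple divisor is determined by its points, so uniqueness follows from Theorem~\ref{T1}. By (H1), $\mu_n$ and $\log\tau_n$, $0<|n|\le N$, are local coordinates for the head.
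For the tail, the mapping $(d_n)\mapsto((z_n^o+d_n)^3-\mu_n^o)$ is a local analytic isomorphism from $\ell^2_{s+1}$ to $\ell^2_{s-1}$.
\end{proof}

\subsection{The size of the image}

\begin{proof}[Proof of Theorem~\ref{T2}]
i) The simple divisors with only finitely many points different from $P_n^o$ are dense in $\cX_s$. Take such a divisor, with the head $(\mu_n,\tau_n^oe^{\vk_n})$, $0<|n|\le N$,
and the unperturbed tail. For $w\in\C$ put
$$
P_n(w)=\big(\mu_n^o+w(\mu_n-\mu_n^o),\ \tau_n^oe^{w\vk_n}\big),\qquad
\vartheta(x,w)=\det\big(F_m^o(x;P_n(w))/\gamma_m^o\big)_{0<|n|,|m|\le N}.
$$
The function $\vartheta$ is entire, and $\vartheta(x,0)=1$. So each of its zeros in $\mathbb R\times\C$ lies in one of the sets
$$
\{\partial_w^{k-1}\vartheta=0,\ \partial_w^k\vartheta\ne0\},\qquad k\ge1 .
$$
These sets are smooth real curves, and their projections to the $w$-plane have zero area. Hence there are $w$ arbitrarily close to $1$ with $\vartheta(x,w)\ne0$ for all $x$.
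By Theorem~\ref{T1}~ii), the corresponding divisors belong to $\cW$.

ii) For $r>0$ let $\gd(r)$ be obtained from $\gd^o$ by replacing $P_1^o$ with $(\mu_1^o,r\tau_1^o)$. This divisor is real, and it has the stated order and signs.
The function $\Theta(x,\gd(r))=F_1^o(x;\mu_1^o,r\tau_1^o)/\gamma_1^o$ is real. By \eqref{Fdiag},
$$
\Theta(0,\gd(r))=r\,\frac{r_*-r}{r_*-1},\qquad
r_*=\frac{6\nu+1+e^{-3\nu}}{1-(6\nu-1)e^{-3\nu}}=12.4\ldots
$$
The point $(\mu_1^o,r_*\tau_1^o)$ does not belong to $\gd^o$. So $H\ne0$ at this point, and $\eta$ is not identically zero there. Since $(F_1^o)'=\eta\psi_1^o$, there is
$x_1\in(0,1)$ with $\Theta(x_1,\gd(r_*))\ne0$.

The value $\Theta(0,\gd(r))$ changes sign at $r_*$. Hence $\Theta(x_1,\gd(r))/\Theta(0,\gd(r))<0$ for some $r$ near $r_*$. The real part of this quotient remains negative in a
neighborhood of $\gd(r)$. On the other hand, \eqref{main} shows that the quotient is positive for every real divisor in $\cW$. The real divisors in a sufficiently small
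neighborhood of $\gd(r)$ therefore form the required set.
\end{proof}

\subsection{The mapping $h$}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $u_1\in G$, and let $G_1\subset G$ be a bounded domain containing $0$ and $u_1$. For large $|n|$, Lemmas~\ref{Lcount} and~\ref{Ltau} show that the formulas \eqref{h} define
analytic functions on a ball containing $G_1$. They coincide with the components of $h$ near zero, and hence on $G_1$. By \eqref{rough} and Lemma~\ref{Ltau},
$$
h_{cn}(u)=(2\pi n)^2d_n(u)+O(1/n),\qquad
h_{sn}(u)=-8\pi^2n^2\Big(\vk_n+\frac{d_n}{2}\Big)(u^-)+O(1/n),\qquad n\to+\infty .
$$
The reflection $u\mapsto u^-$ interchanges $W_n^+$ and $W_n^-$. So by Lemma~\ref{Las}, the linear parts of $h_{cn}$ and $h_{sn}$, $n\ge1$, are
$$
\frac{\om^2W_n^--\om W_n^+}{i\sqrt3}\qquad\text{and}\qquad-\om^2W_n^+-\om W_n^- .
$$
This pair of linear forms in $W_n^\pm$ has a constant nonzero determinant. The components with the index $-n$ are given, up to sign, by the same forms with $W_n^\pm$ replaced by
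$W_n^\pm(u_*^-)=-W_{-n}^\pm(u)$. Thus the linear part $\cF$ of $h$ is an isomorphism of $\gH_s$ onto $\ell^2_{s-1}\oplus\ell^2_{s-1}$. The last statements of Lemmas~\ref{Las}
and~\ref{Ltau} show that the components of $h-\cF$ are $O(\|u\|^2)$ at zero.

Since $t-2<\frac12$, the mapping $h-\cF$ is locally bounded, and hence analytic, with values in $\ell^2_{t-2}\oplus\ell^2_{t-2}$. This space is compactly embedded in
$\ell^2_{s-1}\oplus\ell^2_{s-1}$. So $h$ is analytic, $d_0h=\cF$, and $d_uh-\cF$ is compact for all $u\in G$.

Consequently, the set where $d_uh$ is not invertible is locally the zero set of an analytic function, namely the determinant of a finite-dimensional Schur complement.
By the identity theorem, the interior of this set is closed in $G$. It does not contain $0$, so it is empty. The inverse function theorem completes the proof.
\end{proof}

\end{document}
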